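\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{{\sf X}}
\newcommand{\Y}{{\sf Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{From local to global stability in generalized mass-action systems
with any number of species}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider reaction networks with power-law kinetics whose species-reaction
graph has no cycle. The numbers of species and reactions, the stoichiometry,
and the real kinetic orders are arbitrary. For kinetic orders off an algebraic
hypersurface, we prove that local stability for all rate constants is equivalent
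to global asymptotic stability for all rate constants, and we characterize both
by explicit determinant inequalities. The result follows from a criterion that
allows cycles and general kinetics: one quadratic inequality per reaction yields
a global Lyapunov function. A single cycle can destroy the equivalence.

\medskip\noindent
{\bf Keywords:} generalized mass-action kinetics $\cdot$ global stability $\cdot$
Lyapunov function $\cdot$ species-reaction graph $\cdot$ P-matrix
\end{abstract}

\section{Introduction}

Boros, Hofbauer, and M\"uller~\cite{BHM} determined the kinetic orders for which
the two-species Lotka reactions are globally stable for all rate constants.
They found that, up to boundary cases, local stability for all rate constants
is enough. Their work continued~\cite{FN,DFFS} and was extended to planar
S-systems in~\cite{BHMR}. The proofs use a Dulac function and the geometry of
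nullclines, and so they are tied to the plane.

The wider aim of these papers is a stability theory for generalized mass-action
systems~\cite{MR12}. In higher dimension, there are necessary
conditions~\cite{BMR} and sufficient conditions~\cite{MR24} for \emph{linear}
stability of complex-balanced equilibria. Global results require additional
structure. Examples are complex-balanced mass-action systems~\cite{HJ},
Lotka-Volterra systems with a diagonally stable interaction
matrix~\cite{Volterra,Goh,RZ}, power-law systems with such a Lotka-Volterra
embedding~\cite{FGR}, networks with piecewise linear Lyapunov
functions~\cite{AA,BG}, and Michaelis-Menten interaction networks~\cite{Sontag}.
Conditions on the species-reaction graph have been used to exclude
multistationarity~\cite{CF} and Hopf bifurcations~\cite{ABP}.

Our main result carries the local-to-global principle of~\cite{BHM} to every
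dimension and to every network with an acyclic species-reaction graph.
Autocatalysis, inhibition, catalysts, branching, and reactions among any number
of species are allowed. As a special case, we treat the Lotka reactions with
$n$ species.

The tool is a stability criterion that also applies to networks with cycles and
to kinetics that are not power laws. We attach a quadratic form to each
reaction. If these forms are positive definite, then the same data define a
Lyapunov function on the whole positive orthant, for all rate constants.
Functions of this shape are known from particular predator-prey and epidemic
models~\cite{FN,Harrison,KM}. The new step is a convexity argument showing that
the quadratic inequalities imply the required nonlinear ones.

Section~2 fixes the setting. Section~3 states the results, and Section~4
contains their proofs.

\section{Reaction networks and their graphs}

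A network with $n$ species and $m$ reactions is given by a real $n\times m$
matrix $N=(\sigma_{ir})$ without zero rows or columns. Reaction $r$
\emph{produces} species $i$ if $\sigma_{ir}>0$ and \emph{consumes} it if
$\sigma_{ir}<0$. We write $S_r=\{i : \sigma_{ir}\ne0\}$ for the set of species
that it changes. On the positive orthant $\R^n_+$, we study the ODE
\begin{equation}\label{ode}
\dot x_i=\sum_{r}\sigma_{ir}\,k_r\,\rho_r(x),\qquad i=1,\dots,n,
\end{equation}
with rate constants $k\in\R^m_+$ and positive $C^1$ functions $\rho_r$.
Throughout, we assume that the network is \emph{consistent}, that is, $Nv=0$
for some $v\in\R^m_+$. Otherwise there is no positive equilibrium. In
particular, every species is both produced and consumed.

The \emph{kinetic orders} of reaction $r$ at $x$ are the numbers
$a_{ri}(x)=\partial\log\rho_r/\partial\log x_i$. We assume that they are
bounded, and we let $\A_r$ be the closed convex hull of the vectors $a_r(x)$,
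$x\in\R^n_+$. For \emph{generalized mass-action kinetics},
\[
\rho_r(x)=\prod_i x_i^{a_{ri}}\quad\text{with } a_{ri}\in\R ,
\]
the set $\A_r$ is the single point $a_r$. At a positive equilibrium $x^*$ with
rates $v_r=k_r\rho_r(x^*)$, the Jacobian matrix is
\begin{equation}\label{jac}
J=L\diag(x^*)^{-1},\qquad L=N\diag(v)A,\qquad A=(a_{ri}(x^*)).
\end{equation}
The equilibrium is \emph{linearly stable} if all eigenvalues of $J$ have
negative real part. It is \emph{globally asymptotically stable} if it is
Lyapunov stable and every solution starting in $\R^n_+$ exists in $\R^n_+$ for
all $t\ge0$ and converges to it. Existence for all times is a real issue, since
the kinetic orders may be negative or less than one.

The \emph{species-reaction graph} is the undirected bipartite graph that joins
species $i$ to reaction $r$ if $i\in S_r$ or if $\rho_r$ depends on $x_i$. If
only the latter holds, we call $i$ a \emph{catalyst} of $r$. The network is
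\emph{acyclic} if this graph is a forest.

The Lotka reactions with $n$ species,
${\sf 0}\to\X_1\to\dots\to\X_n\to{\sf 0}$, are an acyclic example. With
arbitrary stoichiometric coefficients $p_i,q_i>0$, they give
\begin{equation}\label{chain}
\dot x_i=p_i\,v_{i-1}-q_i\,v_i,\qquad
v_r=k_r\,x_r^{\alpha_r}x_{r+1}^{\beta_r}\quad(r=0,\dots,n),
\end{equation}
where $x_0=x_{n+1}=1$. For $n=2$, every system studied in~\cite{BHM} takes this
form after division by a monomial.

\section{Main results}

We begin with networks without catalysts, whose graph may be arbitrary. Given
$c\in\R^n_+$ and $\gamma\in\R^n$, we assign to reaction $r$ and to
$a\in\A_r\subset\R^{S_r}$ the quadratic form
\begin{equation}\label{Q}
Q_r(u;a)=\sum_{i\in S_r}c_i\,\sigma_{ir}\,u_i\,(\gamma_iu_i-a\cdot u),
\qquad u\in\R^{S_r}.
\end{equation}
It does not involve the rate constants. If all $\gamma_i\ne0$ and $x^*$ is a
positive equilibrium, we set
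\begin{equation}\label{V}
V(x)=\sum_{i=1}^n\frac{c_i}{\gamma_i}\int_{x_i^*}^{x_i}
\Big(1-\Big(\frac{x_i^*}{s}\Big)^{\gamma_i}\Big)\,ds .
\end{equation}
Each summand is strictly convex and has its minimum $0$ at $x_i^*$. The choice
$\gamma_i=1$ gives Volterra's function, and the limit $\gamma_i\to0$ gives a
weighted form of the function of Horn and Jackson.

\begin{prop}\label{lyap}
Consider a network without catalysts. Assume that all $\gamma_i\neq0$ and that
$Q_r(\cdot\,;a)$ is positive semidefinite for all $r$ and all $a\in\A_r$. Then,
for every $k$ and every positive equilibrium $x^*$, we have $\dot V\le0$ on
$\R^n_+$.
\end{prop}

With definite forms, we also obtain existence of the equilibrium and
convergence of all solutions.

\begin{thm}\label{crit}
Consider a network without catalysts. Assume that there are $c\in\R^n_+$ and
$\gamma\in\R^n$ such that $Q_r(\cdot\,;a)$ is positive definite for all $r$ and
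all $a\in\A_r$. Then the following statements hold.
\begin{enumerate}[\rm(i)]
\item For every $k$, the ODE~\eqref{ode} has a unique positive equilibrium
$x^*(k)$. It is linearly stable and globally asymptotically stable.
\item Let the rate constants be continuous functions $k(t)\in\R^m_+$ with
$k(t)\to k^\infty\in\R^m_+$ as $t\to\infty$. Then every positive solution
exists for all $t\ge0$ and converges to $x^*(k^\infty)$.
\end{enumerate}
\end{thm}

For generalized mass-action kinetics, the hypothesis is a finite system of
linear matrix inequalities in the unknowns $c_i$ and $c_i\gamma_i$.

Next, we turn to acyclic networks, now with catalysts allowed. For a nonempty
set $T$ of reactions, let $S_T=\bigcup_{r\in T}S_r$. We call $T$ a
\emph{pathway} if
\begin{enumerate}[$\bullet$]
\item every $i\in S_T$ is produced by exactly one reaction $r^+(i)\in T$ and
consumed by exactly one reaction $r^-(i)\in T$, and
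\item the edges $\{i,r\}$ with $r\in T$ and $i\in S_r$ form a connected graph.
\end{enumerate}
The \emph{matrix of the pathway} is
\[
C_T=\big(a_{r^-(i),j}-a_{r^+(i),j}\big)_{i,j\in S_T}.
\]
A square matrix is a \emph{P-matrix} if all its principal minors are positive.

\begin{thm}\label{main}
Consider an acyclic network with generalized mass-action kinetics. Then the
following statements hold.
\begin{enumerate}[\rm(i)]
\item If every $C_T$ is a P-matrix, then for every $k$ there is a unique
positive equilibrium, and it is linearly stable and globally asymptotically
stable.
\item If some $C_T$ has a negative principal minor, then for some $k$ there is
an unstable positive equilibrium.
\item No principal minor of any $C_T$ vanishes identically as a polynomial in
the kinetic orders on the edges of the graph.
\end{enumerate}
Hence, for all kinetic orders off the algebraic hypersurface where one of these
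minors vanishes, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item For all $k$, every positive equilibrium is Lyapunov stable.
\item For all $k$, there is a globally asymptotically stable positive
equilibrium.
\item Every $C_T$ is a P-matrix.
\end{enumerate}
\end{thm}

Condition (c) depends on the stoichiometric coefficients only through their
signs. For the Lotka reactions, there is just one pathway.

\begin{cor}\label{lotka}
For the ODE~\eqref{chain}, let $C$ be the tridiagonal matrix with
\[
C_{ii}=\alpha_i-\beta_{i-1},\qquad C_{i,i+1}=\beta_i,\qquad C_{i+1,i}=-\alpha_i .
\]
If $C$ is a P-matrix, then for all $k$ there is a globally asymptotically
stable positive equilibrium. If $C$ has a negative principal minor, this fails
for some $k$. If $\alpha_i\beta_i\ge0$ for $1\le i<n$, then $C$ is a P-matrix
if and only if $\beta_{i-1}<\alpha_i$ for $1\le i\le n$.
\end{cor}

For $n=2$, the P-matrix condition is the first alternative
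in~\cite[Theorem~5(iii)]{BHM}.

Theorem~\ref{crit} also covers networks with many cycles. Consider a food web
whose species are arranged in levels $1,\dots,h$. Every species has a loss
reaction of order $d$, and every species on level $1$ has a growth reaction of
order $g$. Every species $j$ on level $l+1$ feeds on a nonempty set of species
$i$ on level $l$. The feeding reaction has rate $k_{ij}x_i^\alpha x_j^\beta$
(cf.~\cite{HV}) and turns one unit of $i$ into $e_l>0$ units of $j$.

\begin{cor}\label{web}
If $\alpha,\beta>0$ and $\max(g,\beta)<\min(d,\alpha)$, then every such food
web has a globally asymptotically stable positive equilibrium for all rate
constants.
\end{cor}

Finally, acyclicity cannot be dropped from the equivalence of (a) and (b).

\begin{prop}\label{cycle}
Consider the reactions $3\X\to2\X$, $2\X+\Y\to4\X$, $\X+\Y\to2\Y$ with rates
\[
k_1x^{3+\eps},\qquad k_2x^2y^{1+\eps},\qquad k_3xy .
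\]
The graph has exactly one cycle. For small $\eps>0$, there is a unique,
linearly stable positive equilibrium for all $k$, but there is a periodic orbit
for $k=(1,1,1)$. Both properties persist under small changes of the kinetic
orders.
\end{prop}

{\bf Remark.}
We do not classify the kinetic orders on the hypersurface in
Theorem~\ref{main}. There, local stability need not imply global stability,
already for two species~\cite[Theorems~4 and~5]{BHM}. For networks with cycles,
Theorem~\ref{crit} is only a sufficient condition. Its hypothesis excludes
conservation laws and reversible reactions that change more than one species.

\section{Proofs}

\subsection{The Lyapunov function: Proposition~\ref{lyap}}\label{s:lyap}

The following lemma turns quadratic inequalities into exponential ones.

\begin{lem}\label{cosh}
Let $\ell_0,\dots,\ell_d$ be linear forms on $\R^d$ whose only common zero is
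the origin. Let $\mu_0,\dots,\mu_d$ be real numbers with $\sum_l\mu_l\le0$. If
$\sum_l\mu_l\ell_l^2\ge0$ on $\R^d$, then
\[
\sum_l\mu_l(\cosh\ell_l-1)\ge0\quad\text{on }\R^d .
\]
\end{lem}

\begin{proof}
The image of $(\ell_0,\dots,\ell_d)$ is a hyperplane in $\R^{d+1}$. It meets
every two-dimensional coordinate plane in a nonzero vector. Hence at most one
$\mu_l$ is negative. If none is, the claim is clear.

Otherwise, let $\mu_j=-M<0$. Then $\sum_{l\ne j}\mu_l\le M$. The function
\[
\Psi(s)=\cosh\sqrt s-1=\sum_{\nu\ge1}\frac{s^\nu}{(2\nu)!}
\]
is convex and increasing on $[0,\infty)$, and $\Psi(0)=0$. We apply Jensen's
inequality with weights $\mu_l/M$ at the points $\ell_l^2$, $l\ne j$, and the
remaining weight at $0$. This gives
\[
\sum_{l\ne j}\mu_l\Psi(\ell_l^2)
\ge M\,\Psi\Big(\frac1M\sum_{l\ne j}\mu_l\ell_l^2\Big)
\ge M\,\Psi(\ell_j^2).\qedhere
\]
\end{proof}

Assume that all $\gamma_i\ne0$. Fix a reaction $r$ and $a\in\A_r$. For
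$i\in S_r$, put
\begin{equation}\label{subst}
z_i=\gamma_iu_i,\quad m_{ir}=\frac{c_i\sigma_{ir}}{\gamma_i},\quad
w=a\cdot u,\quad \ell_0=\frac w2,\quad \ell_i=z_i-\frac w2 .
\end{equation}
The forms $\ell_l$, $l\in\{0\}\cup S_r$, vanish simultaneously only at $u=0$.
Moreover,
\begin{equation}\label{squares}
Q_r(u;a)=\sum_{i\in S_r}m_{ir}\,z_i(z_i-w)
=\sum_{i\in S_r}m_{ir}(\ell_i^2-\ell_0^2).
\end{equation}
Suppose that $Q_r(\cdot\,;a)\ge\eps\sum_l\ell_l^2$ for some $\eps\ge0$.
Lemma~\ref{cosh} with $\mu_i=m_{ir}-\eps$ and $\mu_0=-\sum_im_{ir}-\eps$ yields
\[
\sum_{i\in S_r}m_{ir}(\cosh\ell_i-\cosh\ell_0)\ge\eps\sum_l(\cosh\ell_l-1).
\]
We multiply by $2e^{w/2}$ and use $2e^{w/2}\cosh\ell_i=e^{z_i}+e^{w-z_i}$ and
$2e^{w/2}\cosh\ell_0=e^w+1$. The result is
\begin{equation}\label{key}
e^{w}\sum_{i\in S_r}m_{ir}(1-e^{-z_i})\le B_r-\eps D_r ,
\end{equation}
where
\[
B_r=\sum_{i\in S_r}m_{ir}(e^{z_i}-1),\qquad
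D_r=(e^{w/2}-1)^2+\sum_{i\in S_r}\big(e^{z_i/2}-e^{(w-z_i)/2}\big)^2 .
\]

Now let $x^*$ be a positive equilibrium with rates $v_r^*=k_r\rho_r(x^*)$. For
$x\in\R^n_+$, put
\[
u_i=\log\frac{x_i}{x_i^*},\qquad w_r=\log\frac{\rho_r(x)}{\rho_r(x^*)} .
\]
Then $w_r=a\cdot u$, where $a\in\A_r$ is the average of the kinetic orders
along the segment from $\log x^*$ to $\log x$. So \eqref{key} applies with
$w=w_r$. We have
\begin{equation}\label{Vdot}
\dot V=\sum_rv_r^*\,e^{w_r}\sum_{i\in S_r}m_{ir}(1-e^{-z_i}).
\end{equation}
Since $Nv^*=0$, we also have
\begin{equation}\label{balance}
\sum_rv_r^*B_r=\sum_i\frac{c_i}{\gamma_i}(e^{z_i}-1)\,(Nv^*)_i=0 .
\end{equation}
With $\eps=0$, we obtain $\dot V\le0$. This proves Proposition~\ref{lyap}.

\subsection{The stability criterion: Theorem~\ref{crit}}

The sets $\A_r$ are compact, so the forms $Q_r(\cdot\,;a)$ are uniformly
positive definite. After a small change of $\gamma$, we may assume that all
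$\gamma_i\ne0$. Then \eqref{key} holds with one $\eps>0$ for all $r$ and all
$a\in\A_r$.

\subsubsection{Existence and linear stability}

Let $x^*$ be a positive equilibrium for any $k$, and let $v$ and $L$ be as
in~\eqref{jac}. Put $\varphi_i=\sum_{r:\,i\in S_r}v_r>0$ and
$\Phi=\diag(\varphi)$. Since $Nv=0$, the terms containing $\gamma$ cancel in
$\sum_rv_rQ_r$. Hence, for all $u\in\R^n$,
\begin{equation}\label{lin}
-u^{\sf T}\diag(c)L\,u=\sum_rv_r\,Q_r\big(u|_{S_r};a_r(x^*)\big)
\ge\eps_0\,u^{\sf T}\Phi\,u ,
\end{equation}
where $\eps_0>0$ does not depend on $k$ or $x^*$.

The matrix $J$ is similar to $\diag(x^*)^{-1}L$. By~\eqref{lin}, the latter has
the strict quadratic Lyapunov function $\sum_ic_ix_i^*u_i^2$. Thus $x^*$ is
linearly stable.

Also by~\eqref{lin}, all eigenvalues of $G=-\Phi^{-1}\diag(c)L$ have real part
at least $\eps_0$. So $|\det G|\ge\eps_0^n$. The entries of $G$ and of
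$\Phi^{-1}\diag(c)N\diag(v)$ are bounded independently of $k$ and $x^*$. By
Cramer's rule, so are those of $L^{-1}N\diag(v)$.

The derivatives of the right-hand side of~\eqref{ode} with respect to $\log x$
and $\log k$ are $L$ and $N\diag(v)$. Therefore, every positive equilibrium
continues locally in $k$, and $\log x^*$ has a uniformly bounded derivative
with respect to $\log k$. By consistency, $(1,\dots,1)$ is an equilibrium for
some $k^0$. Along the segment from $\log k^0$ to any $\log k$, the continued
branch $\log x^*$ is Lipschitz, so it extends to the whole segment. Hence a
positive equilibrium exists for every $k$.

\subsubsection{Perturbed rate constants}

Fix $k$ and a positive equilibrium $x^*$, and let $D=\sum_rv_r^*D_r$. The
definition of $D_r$ gives
\begin{equation}\label{growth}
e^{w_r}\le2+2D_r,\qquad
e^{z_i}\le D_r+2e^{w_r/2}\le3+3D_r\quad(i\in S_r).
\end{equation}
If $D_r$ is small, then $w_r$ is close to $0$, and then so is every $z_i$ with
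$i\in S_r$. Every species lies in some $S_r$. Consequently,
\begin{equation}\label{away}
\text{$D$ has a positive lower bound outside every neighborhood of $x^*$.}
\end{equation}

Now replace each $k_r$ by $\theta_rk_r$, where $|\theta_r-1|\le\delta\le1/2$,
and keep $V$ unchanged. The $r$th term in~\eqref{Vdot} is then multiplied by
$\theta_r$. By \eqref{key} and \eqref{balance},
\[
\dot V\le\sum_r(\theta_r-1)v_r^*B_r-\frac\eps2D .
\]
By~\eqref{growth}, there is a constant $b$ with $\sum_rv_r^*|B_r|\le b(1+D)$.
So, for all sufficiently small $\delta$,
\begin{equation}\label{robust}
\dot V\le-\frac\eps4D+b\,\delta\quad\text{on }\R^n_+ .
\end{equation}

\subsubsection{Solutions exist for all times}

Let $k(t)$ be continuous and positive. Suppose that a solution has the maximal
interval of existence $[0,\tau)$ with $\tau<\infty$. We apply~\eqref{robust}
with $k=k(\tau)$, for $t$ close to $\tau$. Since $V\ge0$, the function $D$ is
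integrable up to time $\tau$. By~\eqref{growth}, all reaction rates are
integrable too. Hence $x(t)$ tends to a point $p$ of the closed orthant as
$t\to\tau$. By maximality, the set $S=\{i : p_i=0\}$ is not empty.

Consider the network with species set $S$ that consists of the reactions with
$S_r\cap S\ne\emptyset$. We give it the rates $k_r(\tau)\rho_r(x_S,p_{S^c})$,
in which the other species are frozen at their positive limits. This network
is consistent. Its quadratic forms are restrictions of the forms $Q_r$, so they
are positive definite. Thus it has a positive equilibrium $\tilde x$ and
associated functions $\tilde V$ and $\tilde D$.

The kinetic orders are bounded, and $x_{S^c}(t)\to p_{S^c}$. Therefore $x_S(t)$
solves the ODE of this smaller network with its rates multiplied by factors
$\theta_r(t)\to1$. Since $x_S(t)\to0$, it follows from \eqref{away} and
\eqref{robust} that $\tilde V(x_S(t))$ decreases on some interval $[t_1,\tau)$.
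We may assume that $x_i(t_1)<\tilde x_i$ for all $i\in S$.

For $t$ close to $\tau$, we have $x_i(t)<x_i(t_1)$ for all $i\in S$. The $i$th
summand of $\tilde V$ is strictly decreasing on $(0,\tilde x_i)$. This gives
$\tilde V(x_S(t))>\tilde V(x_S(t_1))$, a contradiction.

\subsubsection{Convergence}

Let $k(t)\to k^\infty$, and define $V$ by a positive equilibrium $x^*$ for
$k^\infty$. Fix $\eta>0$. By \eqref{away} and \eqref{robust}, there is
$\eta'>0$ such that, for all large $t$, we have $\dot V\le-\eta'$ whenever
$V\ge\eta$. Hence $V(x(t))\le\eta$ for all large $t$. So $V(x(t))\to0$, and
therefore $x(t)\to x^*$.

For constant $k$, this also shows that the positive equilibrium is unique.
Theorem~\ref{crit} is proved.

\subsection{Acyclic networks: Theorem~\ref{main}}

For a square matrix $K$, we write $K[W]$ for the principal submatrix on the
index set $W$. We use that principal submatrices and Schur complements of
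P-matrices are P-matrices, and that the P-matrices form an open set.

Let $s_{ir}=\sign\sigma_{ir}$. For $\gamma\in\R^n$, define
\[
K_r(\gamma)=\big(s_{ir}(\gamma_i\delta_{ij}-a_{rj})\big)_{i,j\in S_r},
\]
where $\delta_{ij}$ is the Kronecker symbol. We verify the hypothesis of
Theorem~\ref{crit} by choosing first $\gamma$ and then $c$.

\subsubsection{The exponents $\gamma$}

\begin{lem}\label{gamma}
Consider an acyclic network without catalysts in which every species is both
produced and consumed. If every $C_T$ is a P-matrix, then there is $\gamma$
such that every $K_r(\gamma)$ is a P-matrix.
\end{lem}

\begin{proof}
Call a reaction \emph{simple} if it changes only one species. We use induction
on the number of reactions that are not simple.

If all reactions are simple, then the pathways are the pairs of a producing and
a consuming reaction of one species. The hypothesis says that, for each species
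$i$, all orders of production are less than all orders of consumption. We
choose $\gamma_i$ strictly in between.

Otherwise, root each component of the graph at a species. Let $r$ be a
non-simple reaction at maximal distance from its root. Let $i$ be its parent,
and let $U=S_r\setminus\{i\}$. Write $s_j=s_{jr}$. Apart from $r$, all
reactions that change a species $j\in U$ are simple. Among those that change
$j$ with sign $-s_j$, choose a reaction $r_j$ whose order $b_j$ minimizes
$s_jb_j$. Let $K$ be the matrix $K_r(\gamma)$ with $\gamma_j=b_j$ for $j\in U$
and with $\gamma_i$ still undetermined.

The reactions $r$ and $r_j$, $j\in U$, belong to a common pathway. Indeed,
whenever a species is changed by only one of the reactions chosen so far, we
add a reaction that changes it with the opposite sign. Since the graph has no
cycle, all other species of the added reaction are new. So the process ends
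with a pathway.

For any pathway $T$ containing $r$ and all $r_j$, the rows and columns of $C_T$
indexed by $U$ agree with those of $K$, extended by zeros outside $S_r$. In
particular, $K[U]$ is a P-matrix. For $W\subset U$, the Schur complement of
$K[W]$ in $K[W\cup\{i\}]$ has the form $s_i(\gamma_i-e_W)$, where $e_W$ does
not depend on $\gamma_i$ and $e_\emptyset=a_{ri}$. That is,
\begin{equation}\label{schur}
\det K[W\cup\{i\}]=s_i(\gamma_i-e_W)\det K[W].
\end{equation}
Choose $W^*\subset U$ such that $s_ie_{W^*}$ is maximal.

We now delete the species in $U$ and their simple reactions. We turn $r$ into a
simple reaction that changes $i$ with sign $s_i$ and has order $e_{W^*}$. A
pathway of this reduced network that does not contain $r$ is a pathway of the
original network, with the same matrix.

A pathway $T'$ that contains $r$ extends to the pathway
$T=T'\cup\{r_j : j\in U\}$ of the original network. Take the Schur complement
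of $C_T[W^*]$ in $C_T[S_{T'}\cup W^*]$. It differs from $C_T[S_{T'}]$ only in
the entry $(i,i)$, where $a_{ri}$ is replaced by $e_{W^*}$. So it equals
$C_{T'}$, and $C_{T'}$ is a P-matrix.

The induction hypothesis now provides $\gamma$ on the species outside $U$. In
particular, $s_i(\gamma_i-e_{W^*})>0$. By~\eqref{schur} and the choice of
$W^*$, the matrix $K$ is a P-matrix. For $j\in U$, set $\gamma_j=b_j-\eta s_j$
with small $\eta>0$. Then $K_r(\gamma)$ is still a P-matrix.

It remains to check the simple reactions of a species $j\in U$. Let $b$ be the
order of such a reaction. If its sign is $-s_j$, then
$-s_j(\gamma_j-b)\ge\eta>0$ by the choice of $b_j$. If its sign is $s_j$, then
it forms a pathway together with $r_j$. Hence $s_j(b_j-b)>0$, and so
$s_j(\gamma_j-b)>0$ for small $\eta$.
\end{proof}

\subsubsection{The weights $c$}

The next lemma says that $K_r(\gamma)$ is diagonally stable if it is a
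P-matrix. See~\cite{SM} for a related result on rank-one perturbations
and~\cite{BH} for the corresponding property of acyclic matrices.

\begin{lem}\label{weights}
If all $\gamma_i\ne0$ and $K_r(\gamma)$ is a P-matrix, then there are $c_i>0$,
$i\in S_r$, such that $Q_r(\cdot\,;a_r)$ is positive definite.
\end{lem}

\begin{proof}
For $i\in S_r$, put $s_i=s_{ir}$ and $\lambda_i=a_{ri}/\gamma_i$, and let
$\lambda_0=\sum_i\lambda_i-2$. Since $w=\sum_i\lambda_iz_i$, the forms
in~\eqref{subst} satisfy
\begin{equation}\label{relation}
\sum_{l\in\{0\}\cup S_r}\lambda_l\ell_l=0 .
\end{equation}
The hypothesis reads
\[
\det K_r(\gamma)[W]=\Big(1-\sum_{i\in W}\lambda_i\Big)\prod_{i\in W}s_i\gamma_i>0
\quad\text{for all }W\subset S_r .
\]
If $s_i\gamma_i<0$, then $\lambda_i>1$. Two such indices would give a negative
minor of size two. So there is at most one. We call it $j$, and we set $j=0$ if
there is none. We claim that
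\begin{equation}\label{dominant}
|\lambda_j|>\sum_{l\ne j}|\lambda_l| .
\end{equation}

Let $p$ be the sum of the positive $\lambda_i$ and $-q$ the sum of the negative
$\lambda_i$, both taken over $i\in S_r\setminus\{j\}$. The minor on the indices
contributing to $p$ shows that $p<1$. If $j=0$, then $|\lambda_0|=2-p+q>p+q$,
as claimed. If $j\ne0$, then the minor on $j$ and the indices contributing to
$q$ shows that $\lambda_j>1+q$. The inequalities $p<1$ and $\lambda_j>1+q$ give
\[
|\lambda_0|=|\lambda_j+p-q-2|<\lambda_j-p-q ,
\]
which is again~\eqref{dominant}.

Choose $\mu_l>|\lambda_l|$ for $l\ne j$ such that
$M=\sum_{l\ne j}\mu_l<|\lambda_j|$, and put $\mu_j=-M$. By~\eqref{relation} and
the Cauchy-Schwarz inequality,
$\lambda_j^2\ell_j^2\le M\sum_{l\ne j}\mu_l\ell_l^2$. Hence
\[
\sum_l\mu_l\ell_l^2\ge\Big(1-\frac{M^2}{\lambda_j^2}\Big)\sum_{l\ne j}\mu_l\ell_l^2 .
\]
The right-hand side is positive definite, by~\eqref{relation} and
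$\lambda_j\ne0$. For $i\in S_r$, the number $\mu_i$ has the sign of
$s_i\gamma_i$, so $c_i=\mu_i\gamma_i/\sigma_{ir}$ is positive. With these
weights, $m_{ir}=\mu_i$ and $\mu_0=-\sum_im_{ir}$. By~\eqref{squares}, we get
$Q_r(\cdot\,;a_r)=\sum_l\mu_l\ell_l^2$.
\end{proof}

\subsubsection{Global stability: Theorem~\ref{main}(i)}

First assume that there are no catalysts. Take $\gamma$ from Lemma~\ref{gamma},
and change it slightly so that all $\gamma_i\neq0$. For each reaction $r$,
Lemma~\ref{weights} gives weights on $S_r$, which we may multiply by any
positive number. Root the forest at species and visit the reactions in the
order of their distance from the roots. When $r$ is visited, only its parent
can already have a weight. So the rescaled weights fit together into one vector
$c\in\R^n_+$, and Theorem~\ref{crit} applies.

In general, delete all edges that join a reaction to one of its catalysts. The
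graph splits into components, each of which is a consistent network without
catalysts. Since there is no cycle, every deleted edge joins two different
components. Hence the pathways and their matrices are unchanged, and each
component satisfies the hypothesis of Theorem~\ref{crit}.

Contracting the components again gives a forest. So we can number them such
that every catalyst lies in an earlier component than the reaction it acts on.
For each component, the catalysts merely multiply the rate constants by
monomials in earlier species. By induction and Theorem~\ref{crit}(ii), every
positive solution exists for all $t\ge0$ and converges to one positive
equilibrium. Its Jacobian matrix is block triangular with linearly stable
diagonal blocks. This proves (i).

\subsubsection{Instability and genericity: Theorem~\ref{main}(ii) and (iii)}

Let $T$ be a pathway. Its graph is a tree in which each species has one
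producing and one consuming reaction. Hence there is a vector $v^T$ with
$Nv^T=0$ that is positive on $T$ and zero elsewhere. For $i,j\in S_T$, we have
\begin{equation}\label{pathjac}
-\big(N\diag(v^T)A\big)_{ij}=f_i\,(C_T)_{ij},\qquad
f_i=\sigma_{i,r^+(i)}\,v^T_{r^+(i)}>0 .
\end{equation}

Assume that $\det C_T[W]<0$. Add to $v^T$ a small multiple of a positive vector
in $\ker N$. We obtain $v\in\R^m_+$ with $Nv=0$ such that $L=N\diag(v)A$
satisfies $\det(-L[W])<0$. So $L[W]$ has a positive eigenvalue.

Let $x_i^*=1$ for $i\in W$ and $x_i^*=R$ otherwise. Then $x^*$ is an
equilibrium for $k_r=v_r/\rho_r(x^*)$. As $R\to\infty$, the Jacobian
matrix~\eqref{jac} tends to the matrix obtained from $L$ by replacing the
columns outside $W$ with zero. The spectrum of this limit contains that of
$L[W]$. Hence $x^*$ is unstable for large $R$, which proves (ii).

For (iii), take $a_{ri}=-\sigma_{ir}$. Let $N_T$ be the submatrix of $N$ with
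rows $S_T$ and columns $T$. Root the tree of $T$ at a reaction. Then every
species has exactly one child, and these children select a triangular square
submatrix of $N_T$ with nonzero diagonal. So $N_T$ has independent rows.
By~\eqref{pathjac}, the matrix $\diag(f)C_T=N_T\diag(v^T|_T)N_T^{\sf T}$ is
positive definite. Thus all principal minors of $C_T$ are positive for these
kinetic orders, which proves (iii).

Finally, (c) implies (b) by (i), and (b) clearly implies (a). If no minor
vanishes, then (a) implies (c) by (ii).

\subsection{Chains and food webs: Corollaries~\ref{lotka} and~\ref{web}}

The network in~\eqref{chain} is acyclic and consistent. Its only pathway
consists of all reactions and has the matrix $C$. So the first two statements
of Corollary~\ref{lotka} follow from Theorem~\ref{main}. Every principal minor
of $C$ is a product of minors $\Delta_{i,j}$ on intervals $\{i,\dots,j\}$, and
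\[
\Delta_{i,j}=(\alpha_j-\beta_{j-1})\Delta_{i,j-1}
+\alpha_{j-1}\beta_{j-1}\Delta_{i,j-2}\qquad(i<j),
\]
with $\Delta_{i,i-1}=1$. This gives the last statement.

The food web is consistent. To see this, give the feeding reactions on prey of
level $l$ the flux $\eta^l$, with small $\eta>0$. Every species above level $1$
then gains more than it loses to predators, and its loss reaction removes the
surplus. On level $1$, the growth reactions supply what is needed.

Choose $\gamma_0$ with $\max(g,\beta)<\gamma_0<\min(d,\alpha)$, and let all
$\gamma_i=\gamma_0$. Give the species on level $l$ the weight $c^{(l)}$, where
$c^{(1)}=1$ and $c^{(l+1)}e_l\alpha=c^{(l)}\beta$. The forms of the growth and
loss reactions are positive multiples of $u_i^2$. In the form of a feeding
reaction, the mixed terms cancel, and what remains is
\[
c^{(l)}(\alpha-\gamma_0)\,u_i^2+c^{(l+1)}e_l(\gamma_0-\beta)\,u_j^2 .
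\]
Hence Corollary~\ref{web} follows from Theorem~\ref{crit}.

\subsection{A network with one cycle: Proposition~\ref{cycle}}

Denote the three rates by $v_1,v_2,v_3$. The ODE is
\[
\dot x=-v_1+2v_2-v_3,\qquad \dot y=-v_2+v_3 .
\]
Positive equilibria are the solutions of $v_1=v_2=v_3$. This is a linear system
for $(\log x,\log y)$ with determinant $(1+\eps)^2$, so it has a unique
solution. There,
\[
J=v_1\begin{pmatrix}-\eps&1+2\eps\\-1&-\eps\end{pmatrix}
\begin{pmatrix}1/x^*&0\\0&1/y^*\end{pmatrix}.
\]
For $\eps>0$, the middle matrix has negative diagonal entries and positive
determinant. Hence $J$ has negative trace and positive determinant for all $k$.
These conditions are open in the kinetic orders.

Let $k=(1,1,1)$, so that the equilibrium is $(1,1)$ for all kinetic orders. For
$\eps=0$, divide the vector field by $x$ and put $\xi=y-1$, $\zeta=x-1$. We
obtain
\[
\dot\xi=-\zeta-\xi\zeta,\qquad \dot\zeta=\xi+2\xi\zeta-\zeta^2 .
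\]
By~\cite[Equation~(3.4.11)]{GH}, the first focal value is $1/4$. So the
equilibrium is a repelling weak focus.

Let $\Pi$ be the return map on a short ray from the equilibrium, and fix a
small $s_0>0$ with $\Pi(s_0)>s_0$. This inequality persists for small $\eps>0$
and for all nearby kinetic orders. For these, the equilibrium is a linearly
stable focus, and so $\Pi(s)<s$ for very small $s>0$. Hence $\Pi$ has a fixed
point in $(0,s_0)$, which gives a periodic orbit.

\end{document}
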